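\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\push}{\mathbin{\triangleleft}}
\newcommand{\app}{\mathbin{\triangleright}}
\newcommand{\nil}{\sy{nil}}
\newcommand{\ok}{\sy{ok}}
\newcommand{\ev}{\sy{ev}}
\newcommand{\plug}{\sy{plug}}
\newcommand{\leaf}[1]{\langle #1\rangle}
\newcommand{\blk}[1]{\{\!|#1|\!\}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}

\title{Finite Rewrite Systems for Decidable Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

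\begin{document}
\maketitle

\begin{abstract}
We determine which equational theories have a finite, confluent and normalizing rewrite system when new function symbols are allowed. They are exactly the decidable theories in which no term is invariant under a nontrivial permutation of its essential variables. Modulo associativity and commutativity of one new symbol, decidability alone suffices. For word problems we also obtain termination under every strategy: a finitely generated monoid has a decidable word problem if and only if its theory has a conservative extension given by a finite convergent system modulo associativity of one new symbol.
\end{abstract}

\begin{quote}
\raggedleft
{\it Is there a finite term-rewriting system of some kind for free lattices?}\\[5pt]
---John Pedersen (RTA list of open problems, 1991)
\end{quote}

\section{Introduction}

The purpose of completion \cite{KB70} is to replace a set of axioms by finitely many rules that decide their consequences: two terms are equal precisely when they rewrite to the same normal form. Bonacina and Dershowitz \cite{BD07} give an abstract account of the complete and canonical presentations at which such procedures aim, and of the fairness conditions under which these are reached in the limit. The limit may well be infinite. The question behind the enterprise is therefore which theories can be decided by a \emph{finite} system of rules.

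Two obstacles are evident. The theory may be undecidable, or it may contain a symmetry, such as commutativity, that no normal form can respect. If the vocabulary is fixed there are others. Kapur and Narendran \cite{KN85} gave a decidable monoid presentation with no equivalent finite convergent system. Squier \cite{Sq87} showed that changing the generators need not help. Lattices have no finite convergent system even modulo associativity and commutativity \cite{FJN93}.

It is natural to allow auxiliary symbols, asking only that no new equations between the original terms become provable. The general results known to us in this direction either concern terms without variables \cite{BT95}, or change the rewrite relation by means of an external ordering \cite{DMT88} or a division into phases \cite{Ba85}.

We work with unconditional rules that may be applied at any position of any term. Our results are these.
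\begin{itemize}
\item A theory has a finite, confluent and normalizing system if and only if it is decidable and \emph{rigid}, that is, free of symmetries. So the two evident obstacles are the only ones. Call-by-value evaluation finds the normal forms (Theorem~\ref{thm:main}).
\item Modulo associativity and commutativity of one new symbol, every decidable theory has such a system (same theorem).
\item Every finitely generated monoid with a decidable word problem has a finite, confluent and \emph{terminating} system modulo associativity of one new symbol (Theorem~\ref{thm:conv}).
\item Every finitely generated semigroup with a decidable word problem embeds in the monoid of a finite, confluent string rewriting system for which leftmost rewriting terminates (Theorem~\ref{thm:strings}).
\end{itemize}
The given theory need not be finitely based, and no bound on its complexity is assumed. Confluence holds for all terms over the enlarged vocabulary, with variables anywhere.

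We do not obtain termination under every strategy without any built-in law. In particular, the old question whether every finitely generated monoid with a decidable word problem embeds in one with a finite convergent string rewriting system is not settled here. The last two results answer it under two different relaxations.

The next section fixes terminology and proves the necessary conditions. Sections~\ref{sec:sieves}--\ref{sec:systems} prove the first two results, by constructing in turn the normal forms, a finite set of axioms, and the rules. Sections~\ref{sec:conv} and~\ref{sec:strings} treat word problems and do not depend on that construction. Related work is discussed at the end.

\section{Rewrite Presentations}\label{sec:basic}

Terms are built from a finite vocabulary and countably many variables; $|t|$ is the number of symbol and variable occurrences in $t$. A \emph{theory} $E$ over a vocabulary $F$ is a deductively closed set of equations. We always assume that it does not contain $x=y$.

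Throughout, $A$ is a set of built-in laws. It is empty, or it says that one binary symbol is associative, or it says that one binary symbol is associative and commutative (AC). That symbol is not in $F$. We identify terms that are equal under $A$, and a subterm means a subterm of some $A$-equal term, as usual in rewriting modulo equations \cite{PS81}.

A \emph{system} $R$ is a finite list of rules $l\to r$, where $l$ is not a variable and contains every variable of $r$. It is \emph{normalizing} if every term rewrites to an irreducible one, and \emph{terminating} if there is no infinite derivation. It is \emph{semi-complete} if it is confluent and normalizing, and \emph{convergent} if it is confluent and terminating. In both cases every term has a unique normal form, and two terms are equal under $R\cup A$ exactly when their normal forms coincide.

The order of the rules matters only for the following strategy. To evaluate $g(t_1,\dots,t_n)$ by \emph{call-by-value}, first evaluate the $t_i$. If some left side then matches at the root, apply the first such rule and evaluate the result.

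\begin{definition}[Presentation]
A system $R$, over a vocabulary containing $F$, \emph{presents} $E$ modulo $A$ if, for all $F$-terms $s$ and $t$,
\[
R\cup A\vdash s=t \quad\Longleftrightarrow\quad E\vdash s=t .
\]
\end{definition}

\begin{definition}[Rigidity]
A variable $x$ is \emph{essential} in $t$ if $E\nvdash t=t[x:=y]$ for a fresh variable $y$. The theory $E$ is \emph{rigid} if every permutation $\sigma$ of the variables with $E\vdash t=t\sigma$ fixes each essential variable of $t$.
\end{definition}

For instance, idempotent semigroups have a rigid theory, since equal terms list their variables in the same order of first occurrence. Lattices do not.

\begin{proposition}\label{prop:nec}
If a semi-complete system presents $E$ modulo $A$, then $E$ is decidable. If $A$ does not include commutativity, then $E$ is also rigid.
\end{proposition}

\begin{proof}
Normal forms can be found by exhaustive search. Let $u$ be the normal form of $t$, and suppose $E\vdash t=t\sigma$. The term $u\sigma$ is irreducible, so $u\sigma=u$. Without commutativity, this forces $\sigma$ to fix the variables of $u$. A variable that does not occur in $u$ is not essential in $t$.
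\end{proof}

Given a set $\Pi$ of non-variable terms, called \emph{patterns}, a term is \emph{$\Pi$-free} if none of its subterms is an instance of a pattern. We shall use the following evident criterion several times.

\begin{lemma}\label{lem:model}
Suppose the set of $\Pi$-free terms is made into an algebra that satisfies $P\cup A$, and in which $g(\bar u)$ has itself as value whenever it is $\Pi$-free. Then distinct $\Pi$-free terms are not equal under $P\cup A$.
\end{lemma}

\begin{note}
One cannot simply encode a term as data and run a decision procedure on the code. Take the theory of $f(f(x))=x$. A rule $\sy{test}(f(x))\to\sy{yes}$ makes $\sy{test}(x)=\sy{yes}$ provable, so a confluent system cannot tell a compound term from a variable in this way. Moreover, confluence is required of all terms, including those that look like stages of a computation but arise from no input.
\end{note}

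\section{Sieves}\label{sec:sieves}

The irreducible terms of a finite system are described by finitely many patterns. We first find representatives of this kind, allowing ourselves infinitely many axioms.

\begin{definition}[Sieve]
A \emph{sieve} for a set $P$ of equations is a finite set $\Pi$ of patterns such that every term is equal under $P\cup A$ to exactly one $\Pi$-free term.
\end{definition}

From here through Section~\ref{sec:systems}, $E$ is a decidable theory over $F$. We treat two cases together. In the \emph{general case}, $A$ says that a new symbol $+$ is AC. In the \emph{rigid case}, $E$ is rigid, $A$ is empty, and all mention of $+$ is to be deleted.

Let $G$ consist of $F$, a constant $\sy e$, unary symbols $\sy{at}$ and $\sy B$, and binary symbols $\sy{pr}$, $\sy{ne}$ and $+$. Let $\Pi_0$ consist of the patterns
\[
\begin{array}{ll}
f(x_1,\dots,x_n) & \text{for } f\in F,\\
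\sy{ne}(x,x), & \\
\sy{at}(g(x_1,\dots,x_n)) & \text{for } g\in\{\sy e,\sy{at},\sy{pr},\sy{ne},+\},\\
g(x_1,\dots,\sy B(x_i),\dots,x_n) & \text{for } g\in\{\sy{at},\sy{pr},\sy{ne},+,\sy B\}\text{ and each } i .
\end{array}
\]
A $\Pi_0$-free $G$-term has no symbol of $F$, and has $\sy B$ at most at its root. In it, $\sy{at}$ is applied only to variables, and $\sy{ne}$ only to distinct arguments.

\begin{theorem}\label{thm:sieve}
There is a recursively enumerable set $T\supseteq E$ of equations over $G$ for which $\Pi_0$ is a sieve, and such that $T\cup A$ proves no equation between $F$-terms outside $E$.
\end{theorem}

The idea is to give each term that lacks a $\Pi_0$-free equivalent a name $\sy B(\Phi)$, in which $\Phi$ lists its variables. Terms containing $\sy B$ need names too. To keep this well founded, every name is made much larger than the term it names. The proof occupies the rest of the section.

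\subsection{The free algebra}

For a set $X$, let $\mathrm{Fr}(X)$ be the free $E$-algebra on $X$. Define a set $X$ of \emph{atoms} as the union of stages $X_0\subseteq X_1\subseteq\cdots$. The set $X_0$ consists of the variables. The set $X_{i+1}$ adds the formal expressions $g(a_1,\dots,a_n)$, for $g\in\{\sy e,\sy{at},\sy{pr},\sy{ne},\sy B\}$ and $a_j\in\mathrm{Fr}(X_i)$. It also adds the finite multisets of at least two elements of $\mathrm{Fr}(X_i)$, none of which is itself such a multiset.

Put $\fB=\mathrm{Fr}(X)$, and let $+$ be multiset union, an element that is not a multiset counting as a singleton. Then $\fB$ is the free $G$-algebra for $E\cup A$ on the variables, because an assignment into any model extends uniquely, stage by stage.

An element $a$ is the value of an $F$-term at distinct atoms. The atoms substituted for essential variables are the \emph{essential atoms} of $a$; the others can be replaced by $\sy e$ without changing $a$. The \emph{constituents} of $a$ are its essential atoms and, recursively, the constituents of their arguments or members. Thus $a$ is the value of a $G$-term all of whose variables are constituents of $a$. Since $E$ is decidable, induction on stages shows that equality in $\fB$ is decidable and that constituents are computable.

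Define a \emph{weight} $w$ as follows. A variable has weight $1$, and an atom $g(a_1,\dots,a_n)$ has weight $1+\sum_j w(a_j)$. A multiset has the total weight of its members. Any other element has the total weight of its essential atoms. No constituent of $a$ is heavier than $a$, and for every $g\in G$,
\begin{equation}\label{eq:weight}
w(g(a_1,\dots,a_n))\le 1+\textstyle\sum_j w(a_j).
\end{equation}

\begin{lemma}\label{lem:rigid}
In the rigid case, a permutation $\sigma$ of the variables that fixes $a\in\fB$ fixes every constituent of $a$.
\end{lemma}

\begin{proof}
The automorphism induced by $\sigma$ permutes the essential atoms of $a$. By freeness, an $F$-term expressing $a$ is invariant in $E$ under the corresponding permutation of its essential variables. By rigidity that permutation is trivial. If $\sigma$ fixes an atom $g(a_1,\dots,a_n)$, it fixes each $a_j$, and we conclude by induction on stages.
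\end{proof}

\subsection{Names}

We choose terms $t_1,t_2,\dots$ and \emph{frames} $\Phi_1,\Phi_2,\dots$ by going through an effective enumeration of all $G$-terms. Values and instances are taken in $\fB$. A term $t$ is accepted as the next $t_n$ if:
\begin{enumerate}
\item[(a)] its variables are $x_1,\dots,x_k$, for some $k\ge0$, and all are constituents of its value;
\item[(b)] its value has no constituent $\sy B(\Phi_m\theta)$ with $m<n$; and
\item[(c)] its value is neither that of a $\Pi_0$-free term nor that of a renaming of some $t_m$ with $m<n$.
\end{enumerate}
When $t_n$ is accepted, form a list
\[
\varphi_n=\sy{pr}(u_1,\sy{pr}(u_2,\dots,\sy{pr}(u_{L_n},\sy e)\dots)).
\]
Its entries are $|t_n|$ copies of each $\sy{at}(x_i)$, the terms $\sy{ne}(x_i,x_j)$ for $i<j$, and enough copies of $\sy e$ to make $L_n$ exceed $|t_n|$ and all earlier $L_m$. Let $H_n$ be the group of permutations of $x_1,\dots,x_k$ that fix the value of $t_n$, and put
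\[
\Phi_n=\sum_{\sigma\in H_n}\varphi_n\sigma,
\qquad\qquad
T=E\cup\{\sy B(\Phi_n)=t_n : n\ge1\}.
\]
In the rigid case $H_n$ is trivial by Lemma~\ref{lem:rigid}, so $+$ is not needed.

All the tests are effective; in (b), the candidates for $\theta$ can be read off the $\sy{at}$-entries. Hence $T$ is recursively enumerable. For every assignment $\theta$,
\begin{equation}\label{eq:frame}
w(\Phi_n\theta)\;\ge\; L_n+|t_n|\textstyle\sum_i w(x_i\theta)\;>\;|t_n|\bigl(1+\sum_i w(x_i\theta)\bigr).
\end{equation}

Call an element of $\fB$ \emph{reduced} if it has no constituent of the form $\sy B(\Phi_n\theta)$. The value of each $t_n$ is reduced. Earlier frames are excluded by (b), and instances of $\Phi_m$ with $m\ge n$ weigh more than $|t_n|\ge w(t_n)$.

\subsection{The model}

All operations other than $\sy B$ preserve reducedness. We define an operation $\sy B^*$ on reduced elements by induction on weight, maintaining $w(\sy B^*(a))\le1+w(a)$.

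If $a$ is not an instance of a frame, put $\sy B^*(a)=\sy B(a)$. Otherwise choose $n$ and $\theta$ with $a=\Phi_n\theta$. The elements $x_i\theta$ are reduced. Let $\sy B^*(a)$ be the result of evaluating $t_n$ at $\theta$ from the leaves upward, with $\sy B^*$ in place of $\sy B$. By (\ref{eq:weight}) and the induction hypothesis, every value met on the way weighs at most $|t_n|(1+\sum_i w(x_i\theta))$. By (\ref{eq:frame}) this is less than $w(a)$, so the definition is legitimate and the bound is maintained.

Let $\fA$ be the $G$-algebra of reduced elements, with $\sy B$ interpreted by $\sy B^*$. It satisfies $E\cup A$. The homomorphism $\fB\to\fA$ that fixes the variables fixes every reduced element, by induction on stages.

\begin{lemma}\label{lem:free}
Two $G$-terms are equal under $T\cup A$ if and only if they have the same value in $\fA$.
\end{lemma}

\begin{proof}
We check that $\fA$ satisfies $\sy B(\Phi_n)=t_n$. Let $a=\Phi_n\theta'$, and let $(m,\theta)$ be the pair chosen for $a$. The lengths of the lists give $m=n$. The summand $\varphi_n\theta$ equals $\varphi_n\sigma\theta'$ for some $\sigma\in H_n$, so $x_i\theta=x_i\sigma\theta'$ for all $i$. The equation $t_n\sigma=t_n$ follows from $E\cup A$, and so holds in $\fA$. Hence $t_n$ has the same value at $\theta$ and at $\theta'$, as required.

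Conversely, induction on weight shows that $T\cup A$ proves $\sy B(a)=\sy B^*(a)$, where elements stand for any terms that denote them in $\fB$. So every term is provably equal to its value in $\fA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
An $F$-term has the same value in $\fA$ as in $\mathrm{Fr}(X_0)$, so no new equations between $F$-terms are provable. It remains to show that evaluation in $\fA$ is a bijection from the $\Pi_0$-free terms onto $\fA$.

Call a $\Pi_0$-free term a \emph{name} if it has the form $\sy B(\Phi_n\theta)$. The $\sy{at}$- and $\sy{ne}$-entries then force $\theta$ to map $x_1,\dots,x_k$ to distinct variables, and every such $\theta$ gives a name. The value of this name in $\fA$ is the reduced element $t_n\theta$ of $\fB$. A $\Pi_0$-free term that is not a name has a reduced value in $\fB$, which is therefore its value in $\fA$.

Distinct non-names have distinct values, since they contain no symbol of $F$. A name and a non-name have distinct values by (c). If two names have values $t_n\theta=t_m\theta'$, then $n=m$ by (c). By (a), $\theta$ and $\theta'$ then have the same image, so they differ by an element of $H_n$, and $\Phi_n\theta=\Phi_n\theta'$. This proves injectivity.

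Up to renaming, any reduced element is the value of a term satisfying (a) and (b). That term was either accepted or rejected by (c). In both cases the element is the value in $\fA$ of a $\Pi_0$-free term.
\end{proof}

\section{Finite Bases}\label{sec:bases}

We now replace $T$ by finitely many equations without losing the sieve. The first lemma allows symbols to be added.

\begin{lemma}[Extension]\label{lem:ext}
Let $\Pi$ be a sieve for $P$ over a vocabulary $V\supseteq G$. Let $V'\supseteq V$, and let $\Pi'$ be $\Pi$ together with some patterns whose roots lie outside $V$. Then the set $N$ of $\Pi'$-free $V'$-terms is a $V$-algebra satisfying $P\cup A$ in which, for $g\in V$ and $\bar u$ in $N$, the value of $g(\bar u)$ is provably equal to $g(\bar u)$, and is $g(\bar u)$ itself when that term is $\Pi'$-free. A $V$-term evaluates to its $\Pi$-free equivalent.
\end{lemma}

\begin{proof}
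Call a member of $N$ \emph{alien} if it is a variable or its root lies outside $V$. Let $\theta$ be a bijection from the variables onto the aliens. A pattern of $\Pi$ contains only symbols of $V$, so it matches a $V$-term $t$ exactly when it matches $t\theta$. Hence $t\mapsto t\theta$ is a bijection from the $\Pi$-free $V$-terms onto $N$. The former constitute the free algebra for $P\cup A$; transport its operations to $N$.
\end{proof}

\begin{theorem}\label{thm:basis}
There is a finite set $P$ of equations, over a finite vocabulary $V\supseteq G$, that has a sieve $\Pi$ and proves, modulo $A$, the same equations between $G$-terms as $T$. The sieve consists of $\Pi_0$ and patterns whose roots lie outside $G$.
\end{theorem}

\begin{proof}
The set $P$ consists of the equations given below, and $\Pi$ is $\Pi_0$ together with their left sides. Let $N$ be the set of $\Pi$-free terms. It is a model of $T\cup A$ by Lemma~\ref{lem:ext}. We interpret each new symbol on $N$ as we introduce it.

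\paragraph{Programs.}
Add free constructors $0$, $\sy s$, $\nil$, $\ok$ and a list constructor ``$:$'', interpreted by formal application. Suppose a symbol $h$ is defined by non-overlapping equations on constructor patterns, either explicitly or by structural recursion, in terms of symbols already interpreted. Interpret $h$ by the same recursion, and let $h(\bar u)$ be its own value when no equation matches. The defining equations then hold in $N$.

In this way we can define any primitive recursive function on numerals, as well as
\[
\begin{array}{ll}
\sy{num}(0)=\ok, & \sy{num}(\sy s\,x)=\sy{num}(x),\\
\sy{nth}(0,x:\ell)=x,\qquad & \sy{nth}(\sy s\,n,x:\ell)=\sy{nth}(n,\ell).
\end{array}
\]
In $N$, we have $\sy{num}(c)=\ok$ exactly when $c$ is a numeral.

Let $G=\{g_1,\dots,g_r\}$. Code the $G$-terms in variables $x_0,x_1,\dots$ by numbers no smaller than their depths. Use a coding for which the following are primitive recursive: $\sy{root}$, which gives $0$ for a variable and $i$ for $g_i$; $\sy{index}$, the index of a variable; and $\sy{arg}_j$, the code of the $j$th argument. With $v_j$ short for $\sy{val}(k,\sy{arg}_j(c),\ell)$, define
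\[
\sy{val}(\sy s\,k,c,\ell)=\sy{nth}\bigl(\sy{root}(c),\ \sy{nth}(\sy{index}(c),\ell):g_1(v_1,\dots):\cdots:g_r(v_1,\dots):\nil\bigr).
\]
As $T$ is nonempty and recursively enumerable, there are primitive recursive functions $\lambda_0,\lambda_1$ that enumerate the codes of the left and right sides of its equations. For $\beta\in\{0,1\}$, define
\[
\sy{side}_\beta(c,\ell)=\sy{val}(\sy s\,\lambda_\beta(c),\lambda_\beta(c),\ell).
\]
For a numeral $n$ and any $\ell$, these equations prove that $\sy{side}_\beta(n,\ell)$ equals side $\beta$ of the $n$th equation, with $\sy{nth}(i,\ell)$ in place of $x_i$. Since $N$ satisfies $T$,
\begin{equation}\label{eq:sides}
\sy{side}_0(c,\ell)=\sy{side}_1(c,\ell)\quad\text{holds in $N$ whenever $c$ is a numeral.}
\end{equation}
We must make this provable for numerals $c$, while keeping a unique representative for every term in which $c$ is something else.

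\paragraph{Queues.}
Add binary symbols $\push$ and $\app$, which put an entry on the front and on the back of a queue. Equal neighbors cancel:
\[
\begin{array}{ll}
x\push(x\push k)=k, & (k\app x)\app x=k,\\
(y\push k)\app x=y\push(k\app x),\qquad & \nil\app x=x\push\nil .
\end{array}
\]
In $N$, let $x\push k$ be $k'$ if $k$ is the term $x\push k'$, and the formal application otherwise. The first equation holds.

Every $k\in N$ is uniquely $y_1\push\cdots\push y_m\push b$, bracketed to the right, where the root of $b$ is not $\push$. If $m\ge1$, we say that $k$ \emph{begins with} $y_1$. Let $b\app x$ be $x\push\nil$ if $b=\nil$, let it be $b'$ if $b$ is the term $b'\app x$, and let it be the formal application otherwise. In the second case $b'$ is $\Pi$-free under $\app$, so it is not $\nil$, is not rooted in $\push$, and is not of the form $b''\app x$. In general let $k\app x$ be the value of $y_1\push\cdots\push y_m\push(b\app x)$. The third and fourth equations hold by this definition and the first equation. The second holds for $k=b$ in each of the three cases, and hence for all $k$.

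Appending an entry to a queue other than $\nil$ either preserves its first entry or leaves it with none. Thus:
\begin{equation}\label{eq:front}
\text{if $k\ne\nil$ does not begin with $\ok$, then neither does $k\app x$.}
\end{equation}

\paragraph{The latch.}
Add symbols $\sy L_0$ and $\sy L_1$, with the equations
\begin{align}
\sy L_\beta(c,\ell,\nil)&=\sy{side}_\beta(c,\ell),\label{L1}\\
\sy L_\beta(c,\ell,x\push\nil)&=\nil,\label{L2}\\
\sy L_\beta(c,\ell,\ok\push k)&=\sy L_{1-\beta}(c,\ell,k\app\sy{num}(c)).\label{L3}
\end{align}
Interpret $\sy L_\beta$ by the first of these that matches, and by formal application if none does. By (\ref{eq:front}), equation (\ref{L3}) is used at most once in an evaluation, so this is well defined. Equations (\ref{L1}) and (\ref{L2}) hold in $N$.

To check (\ref{L3}), fix $c,\ell,k\in N$, put $p=\sy{num}(c)$, and suppress $c$ and $\ell$. If $k=\nil$, both sides are $\nil$. If $k\ne\nil$ does not begin with $\ok$, the equation holds by definition. In the remaining case $k=\ok\push k'$, where $k'$ does not begin with $\ok$, and we must show
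\[
\sy L_\beta(k')=\sy L_{1-\beta}(\ok\push j),\qquad\text{where } j=k'\app p .
\]
If $k'=\nil$ and $p=\ok$, then $\ok\push j=\nil$ and $c$ is a numeral, so this is (\ref{eq:sides}). Otherwise $j$ does not begin with $\ok$. The cases already treated then give $\sy L_{1-\beta}(\ok\push j)=\sy L_\beta(j\app p)=\sy L_\beta(k')$.

\paragraph{Conclusion.}
For a numeral $n$, the set $P$ proves
\begin{align*}
\sy{side}_0(n,\ell)&=\sy L_0(n,\ell,\nil)=\sy L_0(n,\ell,\ok\push\ok\push\nil)\\
&=\sy L_1(n,\ell,(\ok\push\nil)\app\ok)=\sy L_1(n,\ell,\nil)=\sy{side}_1(n,\ell).
\end{align*}
Taking $\ell=x_0:x_1:\cdots:\nil$ sufficiently long, we see that $P$ proves $T$. Consequently every operation of $N$ returns a term provably equal to the formal application, and every term is provably equal to its value in $N$. By Lemma~\ref{lem:model}, $\Pi$ is a sieve. Since $G$-terms evaluate to their $\Pi_0$-free equivalents, $P$ proves no further equations between them.
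\end{proof}

\section{Semi-Complete Systems}\label{sec:systems}

Let $V$, $P$ and $\Pi$ be as in Theorem~\ref{thm:basis}. We build a system in which each instance of a pattern starts a machine. The machine searches for a proof leading to the $\Pi$-free equivalent, and replays that proof one step at a time. Every step preserves the meaning of the term being worked on, whatever the state of the machine. This is what will give confluence.

\subsection{The rules}

Add fresh constructors: a constant $\top$, a unary symbol $\leaf{\cdot}$, and, for each $n$-ary $g\in V$, $n$-ary symbols $\widehat g$ and $g^1,\dots,g^n$. None of them is subject to $A$. For a $V$-term $t$, let $\widehat t$ be the result of putting a hat on every function symbol. A term under a cursor is represented by a pair $(k,q)$ of a context and a focus, as in Huet's zipper \cite{Hu97}. Such pairs are decoded by the rules
\[
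\begin{array}{rcl}
\ev(\leaf x)&\to& x,\\
\ev(\widehat g(q_1,\dots,q_n))&\to& g(\ev(q_1),\dots,\ev(q_n)),\\
\plug(\top,x)&\to& x,\\
\plug(g^i(q_1,\dots,k,\dots,q_n),x)&\to&\plug(k,g(\ev(q_1),\dots,x,\dots,\ev(q_n))),
\end{array}
\]
where $k$ and $x$ occupy the $i$th places in the last rule.

A state of the machine is a term $\sy M(k,q,h)$, in which $h$ is working storage. For each $\pi\in\Pi$ there is a \emph{start rule}
\[
\pi\to\sy M(\top,\widehat\pi\eta,h_0),
\]
where $\eta$ replaces each variable $x$ by $\leaf x$, and $h_0$ is the initial storage.

Next come finitely many \emph{control rules} $\sy M(k,q,h)\to\sy M(k',q',h')$. Here $h$ and $h'$ are built from variables and fresh constructors. In each rule, either $(k',q')$ is identical to $(k,q)$, or the change has one of the forms
\[
\begin{array}{lrcl}
\textbf{Open:}& (k,\leaf{g(x_1,\dots,x_n)})&\mapsto&(k,\widehat g(\leaf{x_1},\dots,\leaf{x_n})),\\[2pt]
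\textbf{Down, Up:}& (k,\widehat g(q_1,\dots,q_n))&\leftrightarrow&(g^i(q_1,\dots,k,\dots,q_n),q_i),\\[2pt]
\textbf{Apply:}& (k,\widehat l\,)&\mapsto&(k,\widehat r),
\end{array}
\]
where $g\in V$, and $l=r$ or $r=l$ belongs to $P\cup A$. The last rule of the system is the \emph{stop rule}
\[
\sy M(k,q,h)\to\plug(k,\ev(q)).
\]

To specify the control rules, let the storage hold the state and tape of a Turing machine, together with three stacks of terms. Besides ordinary Turing steps, a single rule can do any of the following: open the focus; move the cursor; push the focus on a stack; duplicate, discard or transfer a top entry; combine top entries under a symbol $\widehat g$; or apply an equation, taking the values of all its variables from a stack. The machine can also test the root symbols of $k$ and $q$, whether the focus can be opened, and whether two top entries are equal. A test consists of a rule for the positive outcome, followed in the list by a rule with a more general left side for the negative outcome.

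With these instructions, the machine is programmed as follows.
\begin{enumerate}
\item Open all leaves as far as possible, and compare the remaining leaves pairwise. Write on the tape the $V$-term $u$ obtained by replacing equal leaves by equal variables and distinct leaves by distinct ones. Keep a copy of each leaf on a stack.
\item Search for a sequence of replacements of equals, using $P\cup A$, from $u$ to a $\Pi$-free term $u'$, and involving no variables other than those of $u$.
\item Carry out the sequence by cursor moves and \textbf{Apply} steps. Return the cursor to the root, and enter a state that has no control rule.
\end{enumerate}
The search in step 2 succeeds. The $\Pi$-free equivalent of $u$ has no variable outside $u$, since renaming that variable would give a second one. Any other variables in a proof can therefore be replaced by $\sy e$.

Let $R$ be the resulting system and $N$ the set of its irreducible terms.

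\subsection{Correctness}

\begin{lemma}\label{lem:un}
Distinct members of $N$ are not equal under $R\cup A$. A $V$-term is equal under $R\cup A$ to no member of $N$ other than its $\Pi$-free equivalent.
\end{lemma}

\begin{proof}
The left sides of $R$ are $\Pi$ and patterns rooted outside $V$, so Lemma~\ref{lem:ext} interprets $V$ on $N$. Interpret the constructors formally, and $\ev$ and $\plug$ by structural recursion, as in Section~\ref{sec:bases}. Let $\sy M(k,q,h)$ have the value $\plug(k,\ev(q))$. No irreducible term contains $\sy M$, so every irreducible term is its own value.

For any $V$-term $t$ and assignment $\theta$, the value of $\ev(\widehat t\theta)$ is that of $t$ under $x\mapsto\ev(x\theta)$. This validates the start rules and \textbf{Open}. It also validates \textbf{Apply}, because $N$ satisfies $P\cup A$. \textbf{Down} and \textbf{Up} hold by the definition of $\plug$. Changes of storage do not affect values, and the stop rule holds by definition. So $N$ is a model of $R\cup A$, and both claims follow from Lemmas~\ref{lem:model} and~\ref{lem:ext}.
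\end{proof}

\begin{lemma}\label{lem:cbv}
If $g\in V$ and $u_1,\dots,u_n\in N$, then call-by-value takes $g(u_1,\dots,u_n)$ to a member of $N$.
\end{lemma}

\begin{proof}
Suppose that the term is reducible. We claim that a start rule matches at the root, and that every such match binds the variables to irreducible terms. This is clear unless $g$ is $+$. The only left side rooted in $+$ is $\sy B(x)+y$, so an irreducible sum has no summand rooted in $\sy B$. Hence $u_1+u_2$ is reducible only if one argument is rooted in $\sy B$, and then $y$ is bound to the other.

During the ensuing run, the arguments of $\sy M$ consist of constructors applied to irreducible terms. So every step occurs at the root, and the machine follows its program. After step 1 the leaves hold aliens, in the sense of Lemma~\ref{lem:ext}, and the input is $u\theta$ for an injective assignment $\theta$ of aliens. After step 3 the stop rule applies, and $\ev$ builds $u'\theta$ from the leaves upward. This term is irreducible, by the proof of Lemma~\ref{lem:ext}. So no start rule applies while it is being built, and $\plug$ returns it.
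\end{proof}

\begin{theorem}[Semi-Complete Presentations]\label{thm:main}
Let $E$ be a theory over a finite vocabulary $F$.
\begin{enumerate}
\item[(a)] $E$ is presented by a finite semi-complete system, with no built-in laws, if and only if $E$ is decidable and rigid.
\item[(b)] $E$ is presented by a finite semi-complete system modulo associativity and commutativity of one new symbol if and only if $E$ is decidable.
\end{enumerate}
In both cases the system can be chosen so that call-by-value computes the normal form of every $F$-term.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}. For sufficiency, take $R$ as above, in the rigid case for (a) and in the general case for (b).

Every symbol applied to irreducible arguments gives a term with an irreducible reduct. For constructors this is trivial, and for $V$ it is Lemma~\ref{lem:cbv}. For $\ev$ and $\plug$ it follows by induction on the first argument, and for $\sy M$ by the stop rule. Thus $R$ is normalizing. By Lemma~\ref{lem:un} it is confluent, and the normal form of a $V$-term is its $\Pi$-free equivalent. By Theorems~\ref{thm:sieve} and~\ref{thm:basis}, $R$ presents $E$. The last assertion follows from Lemma~\ref{lem:cbv} by induction on terms.
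\end{proof}

Since the theory of lattices is decidable \cite{Wh41}, we obtain one answer to Pedersen's question \cite[Problem~32]{RTA}.

\begin{corollary}
The theory of lattices is presented by a finite semi-complete system modulo associativity and commutativity of one new symbol.
\end{corollary}

\begin{note}
The system $R$ does not terminate. A derivation may apply the stop rule straight after a start rule and recover the original redex. Departing from call-by-value can thus waste steps, but it never leads to a wrong normal form or makes the right one unreachable.
\end{note}

\section{Convergent Systems}\label{sec:conv}

Let $M$ be a monoid generated by a finite set $F$. Regard the generators as unary symbols. The \emph{theory of $M$} consists of the equations $u(x)=v(x)$ for words $u,v$ that are equal in $M$. For these theories we can have termination under every strategy.

\begin{theorem}[Convergent Presentations]\label{thm:conv}
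A finitely generated monoid has a decidable word problem if and only if its theory is presented by a finite convergent system modulo associativity of one new symbol.
\end{theorem}

The obvious approach is to number the elements of $M$ and multiply neighbors by a program. It fails because three neighbors can be multiplied in two orders. The results agree for numerals, but confluence also demands agreement when variables stand in place of the numerals. Our remedy is to write all data twice, in such a way that two rules can compete only when the data they use really are numerals. This rests on the familiar fact that, modulo associativity, the solutions of $1\cdot x=x\cdot1$ are exactly the powers of $1$ \cite{Pl72}.

We need counter machines that halt even when started improperly. The idea goes back to Davis \cite{Da56}, and was used for rewriting in \cite{BO84}.

\begin{lemma}\label{lem:mortal}
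Every total computable function is computed by a counter machine that halts from every configuration.
\end{lemma}

\begin{proof}
Simulating a given program for $t$ steps is primitive recursive. So it can be done, preserving $t$ and the inputs, by nested loops, each of which counts down a register that its body does not alter. Such code reaches its exit from any configuration. Let the machine repeat the following until the simulation yields an output: clear the scratch registers, increase $t$, and simulate for $t$ steps. From any configuration the current round ends. All later rounds simulate correctly on some fixed input, with growing $t$.
\end{proof}

\subsection{The rules}

Suppose that $M$ has a decidable word problem. Enumerate the infinite monoid $M\times\mathbb N\supseteq M$ effectively and without repetition as $m_0,m_1,\dots$, with $m_0$ the identity.

The new symbols are an associative symbol ``$\cdot$'', a constant $1$, a unary symbol $[\,\cdot\,]$, a ternary symbol $\sy K$, and the states of a counter machine. Modulo associativity, every term is a nonempty list of \emph{factors}, none of them rooted in ``$\cdot$''. The numeral $\bar n$ is the product of $n+1$ factors $1$. For a possibly empty list $W$, write
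\[
\blk W z=\begin{cases}\sy K(W,W,z)&\text{if $W$ is nonempty,}\\ z&\text{otherwise.}\end{cases}
\]

By Lemma~\ref{lem:mortal}, take a counter machine that halts from every configuration and behaves as follows when started in state $Q_0$ with registers $(i,j,0,\dots,0)$. If $m_im_j=m_0$, it halts in state $Q_{\rm id}$. If $m_im_j=m_k$ with $k\ge1$, it halts in state $Q_{\rm out}$ with $k$ in its first two registers. Each state is a function symbol with one argument per register and a last argument $z$. The rules are:
\[
\begin{array}{lrcl}
\textbf{Code:}& a(z)&\to&\sy K([\bar n],[\bar n],z)\quad\text{if $a\in F$ is $m_n$, $n\ge1$},\\
 & a(z)&\to& z\quad\text{if $a\in F$ is $m_0$};\\[4pt]
\textbf{Join:}& \sy K(v,v,\sy K(w,w,z))&\to&\sy K(v\cdot w,\,v\cdot w,\,z);\\[4pt]
\textbf{Step:}& Q(\dots,x,\dots,z)&\to& Q'(\dots,1\cdot x,\dots,z)\quad\text{for an increment},\\
 & Q(\dots,1\cdot x,\dots,z)&\to& Q'(\dots,x,\dots,z)\quad\text{and}\\
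 & Q(\dots,1,\dots,z)&\to& Q''(\dots,1,\dots,z)\quad\text{for a conditional decrement};\\[4pt]
\textbf{Halt:}& Q_{\rm out}(x,y,\dots,z)&\to&\sy K([x],[y],z),\\
 & Q_{\rm id}(\dots,z)&\to& z;
\end{array}
\]
and
\[
\begin{array}{l}
\textbf{Multiply:}\quad
\sy K\bigl(\,l\cdot[1\cdot x]\cdot[y\cdot1]\cdot r,\ \ l\cdot[x\cdot1]\cdot[1\cdot y]\cdot r,\ \ z\,\bigr)\\[3pt]
\hspace{45mm}\to\ \blk l\;Q_0\bigl(1\cdot x,\ y\cdot1,\ \bar0,\dots,\bar0,\ \blk r z\bigr).
\end{array}
\]
\textbf{Multiply} stands for four rules: each of the variables $l$ and $r$ may be omitted throughout.

\subsection{Convergence}

\begin{lemma}\label{lem:term}
The system terminates modulo associativity.
\end{lemma}

\begin{proof}
No rule has more occurrences of a variable on its right than on its left. Give weight $1$ to $[\,\cdot\,]$, weight $3$ to generators and states, and weight $0$ to all other symbols. \textbf{Code}, \textbf{Halt} and \textbf{Multiply} decrease the total weight, and the other rules preserve it. \textbf{Join} decreases the number of symbols $\sy K$, and \textbf{Step} preserves it.

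So an infinite derivation eventually uses only \textbf{Step}. These rules neither create nor erase occurrences of states, so one occurrence is rewritten infinitely often. Assign a number to each of its register arguments: $n$ if the argument is $\bar n$, and otherwise the number of its leading factors $1$. Steps elsewhere leave these numbers unchanged. Steps at this occurrence change them according to the counter machine. We obtain an infinite run of that machine, which is impossible.
\end{proof}

Define a relation $\Rightarrow$ on lists. For $i,j\ge1$, it replaces adjacent factors $[\bar\imath]\cdot[\bar\jmath]$ by $[\bar k]$ if $m_im_j=m_k$ with $k\ge1$, and deletes them if $m_im_j=m_0$. It shortens lists, and its overlaps are resolved by associativity of the monoid. Hence it is convergent. Note also that $\blk V\blk W z\to^*\blk{V\cdot W}z$.

\begin{lemma}\label{lem:diag}
\leavevmode
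\begin{enumerate}
\item[(a)] If \textbf{Multiply} applies at the root of $\sy K(W,W',z)$ in two different ways, then $W=W'$.
\item[(b)] If \textbf{Multiply} rewrites $\sy K(W,W,z)$ at the root to $t$, then $t\to^*\blk Uz$ for some $U$ with $W\Rightarrow U$. Conversely, $W\Rightarrow U$ implies $\blk Wz\to^*\blk Uz$.
\end{enumerate}
\end{lemma}

\begin{proof}
A list that commutes with a nonempty power of $1$ is itself a power of $1$.

(a) An application is determined by the positions $i,i+1$ of the two displayed factors. The lists $W$ and $W'$ have equal length and agree at all other positions. Given applications at $i<j$, the lists therefore agree everywhere, except possibly at position $j$ when $j=i+1$. In that case let $y$ belong to the first match and $x$ to the second. Then $y\cdot1=1\cdot x$ and $1\cdot y=x\cdot1$, so
\[
1\cdot1\cdot y=1\cdot x\cdot1=y\cdot1\cdot1 .
\]
Thus $y$ is a power of $1$, and the lists agree at position $j$ too.

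(b) Equality of the lists gives $1\cdot x=x\cdot1$ and $y\cdot1=1\cdot y$. So the displayed factors are $[\bar\imath]$ and $[\bar\jmath]$ with $i,j\ge1$. The machine computes their product, and \textbf{Halt} and \textbf{Join} reassemble the list. Conversely, \textbf{Multiply} matches any two such adjacent factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Necessity is Proposition~\ref{prop:nec}. For sufficiency, by Lemma~\ref{lem:term} and Newman's lemma, we check local confluence on associativity classes.

No left side is rooted in ``$\cdot$'', so two redexes are disjoint, nested or identical. Disjoint steps commute. If one redex lies within the instance of a variable of the other rule, we rewrite all copies of that instance alike and close the peak as usual. The only other nesting occurs at the inner $\sy K$ of \textbf{Join}. At a generator or a state, at most one rule applies, and in at most one way.

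The remaining peaks involve only \textbf{Join} and \textbf{Multiply}. By Lemma~\ref{lem:diag}(a) and the form of \textbf{Join}, each $\sy K$ concerned has two equal lists. So the source of the peak is $\blk{W_1}\cdots\blk{W_p}z$ with $p\le3$. By Lemma~\ref{lem:diag}(b), both reducts rewrite to $\blk Uz$, where $U$ is the $\Rightarrow$-normal form of $W_1\cdots W_p$.

Finally, if a word $u$ represents $m_n$, then the normal form of $u(x)$ is $x$ when $n=0$, and $\sy K([\bar n],[\bar n],x)$ otherwise. Hence the system presents the theory of $M$.
\end{proof}

\section{String Systems}\label{sec:strings}

The preceding systems use symbols of several arguments, and left sides with repeated variables. For semigroups, semi-completeness can be had with string rules alone. \emph{Leftmost} rewriting contracts a redex that ends as early as possible, choosing the longest if there are several.

\begin{theorem}\label{thm:strings}
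A finitely generated semigroup $S$ has a decidable word problem if and only if it is a subsemigroup of a monoid defined by a finite, confluent string rewriting system for which leftmost rewriting terminates on every word.
\end{theorem}

\begin{proof}
The ``if'' direction is clear. For the converse we use a theorem of Birget \cite{Bi98}: a finitely generated semigroup with a decidable word problem embeds in a finitely presented one with a decidable word problem. So assume that $S$ is finitely presented over an alphabet $\Gamma$. Let $\nu(u)$ be the shortlex-least word equal to $u$, with $\nu(\varepsilon)=\varepsilon$.

\paragraph{The machine.}
Consider a tape with end markers $\lend$ and $\rend$. It holds \emph{data cells}, which are marked or unmarked letters of $\Gamma$, and \emph{tokens} of finitely many colors. The numbers of tokens serve as counters. A finite-state head can perform each of the following in one round trip:
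\begin{itemize}
\item insert a token next to $\rend$, or delete a token of a given color and report whether there was one;
\item remove all marks, or mark the first unmarked data cell and report its letter or its absence;
\item replace one side of a given relation by the other, if it is spelled out from the first unmarked data cell onward.
\end{itemize}

The machine works in rounds, each beginning in a state $q_1$. It removes all tokens and marks, and reads the data word $u$ into a counter. Using Lemma~\ref{lem:mortal}, it decides whether $u=\nu(u)$. If so, it clears tokens and marks, and rests in a state $q_0$ next to $\rend$. If not, it computes and performs the first step of a shortest derivation from $u$ to $\nu(u)$, and starts a new round. From any configuration the current round ends, and each later round halts or shortens the distance to $\nu(u)$. So the machine always halts.

Write its transitions as deterministic string rules in the usual way, with disjoint alphabets for cells to the left and to the right of the head. Let $\bar u$ denote $u$ written in unmarked left cells. Add the plain letters of $\Gamma$, a letter $e$, and the rules
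\[
e\to\lend\,q_0\,\rend,\qquad\qquad q_0\,\rend\,a\to\bar a\,q_1\,\rend\quad(a\in\Gamma).
\]
Call all of these \emph{machine rules}. For $u\in\Gamma^*$, they take $eu$ to $\mathrm{can}(u)=\lend\,\overline{\nu(u)}\,q_0\,\rend$.

\paragraph{Repair.}
Give each letter a left type and a right type:
\[
\begin{array}{ccccccc}
\lend&\text{left cell}&\text{state}&\text{right cell}&\rend&a\in\Gamma&e\\
(0,1)&(1,1)&(1,2)&(2,2)&(2,3)&(3,3)&(0,3)
\end{array}
\]
A pair $yz$ of letters is \emph{bad} if the right type of $y$ differs from the left type of $z$. A word is bad if it contains a bad pair, and \emph{good} otherwise. Let $\pi$ be the homomorphism to $\Gamma^*$ that keeps plain letters and the letters of data cells, and erases everything else. Add the \emph{repair rules}
\[
yz\to e\,\pi(yz)\qquad\text{for every bad pair }yz .
\]
Every rule preserves the element of $S$, or the empty word, represented by the image under $\pi$. The two sides of a machine rule are good and have the same outer types, so machine steps preserve both goodness and badness.

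A good word contains at most one letter that is a state or $e$, so it has at most one redex. If it contains a state, it is a factor of a full configuration followed by plain letters. If it contains $e$, it lies in $e\Gamma^*$. Hence the unique derivation from a good word is finite.

\paragraph{Uniqueness of normal forms.}
For good $w$, let $\mathrm{val}(w)$ be the last word of that derivation. For bad $w$, let $\mathrm{val}(w)=\mathrm{can}(\pi(w))$. Machine steps preserve $\mathrm{val}$. So do repair steps, whose result is either bad or in $e\Gamma^*$. An irreducible word is good and is its own value. Hence distinct irreducible words are inequivalent.

\paragraph{Leftmost termination.}
Leftmost rewriting normalizes each prefix before touching the next letter. So it suffices to treat $uz$, where $u$ is irreducible and $z$ is a letter. If $uz$ is good, we are done. Otherwise its last pair is bad, and this pair is the longest redex ending at $z$. Its repair introduces an $e$. Every pair $ye$ is bad, so successive repairs carry that $e$ to the front. The result is the good word $e\,\pi(uz)$.

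The system is thus normalizing with unique normal forms, hence confluent. Since $\mathrm{val}(eu)=\mathrm{can}(u)$ and $\mathrm{val}(euev)=\mathrm{can}(uv)$, the map $u\mapsto eu$ induces an embedding of $S$.
\end{proof}

\section{Discussion}

In the framework of \cite{BD07}, a confluent system is a complete presentation for a proof ordering whose minimal proofs are the rewrite proofs. Theorem~\ref{thm:main} says that every decidable theory has, after conservative extension, a finite presentation of this kind in which every term also has a normal form. The characterization resembles that of Boone and Higman \cite{BH74}, in that decidability is equated with membership in a larger structure whose decidability is evident.

Bergstra and Tucker \cite{BT95} showed that finitely generated computable algebras have finite convergent specifications with hidden functions. Their systems decide equality of closed terms, and need not prove the identities of the algebra. Bergstra and Heering \cite{BH94} study finite axiomatizations, with hidden sorts and functions, that do prove those identities. Theorem~\ref{thm:basis} gives such an axiomatization for a decidable theory in a single sort, together with a set of representatives described by finitely many patterns.

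The two general results recorded under Problem~31 of the RTA list \cite{RTA} are the closest in aim to ours. Dershowitz, Marcus and Tarlecki \cite{DMT88} decide a decidable theory by ordered rewriting in a conservative extension. Bauer \cite{Ba85} feeds the normal forms of one system to a second. Dei{\ss} \cite{De92} uses conditional string rules to present monoids that have no finite convergent system. In each case the permitted steps depend on more than the matching of a left side. In our systems every match gives a permitted step, and a strategy is needed, if at all, only to guarantee arrival at the normal form.

The constructions show what finite systems can express. They start from a decision procedure and do not make it faster, and we do not claim that a completion procedure would discover the auxiliary symbols.

Two questions remain. The first is whether ``semi-complete'' can be replaced by ``convergent'' in Theorem~\ref{thm:main}. The second is whether the string systems of Theorem~\ref{thm:strings} can be made terminating; this is the embedding counterpart of the open problem of characterizing the monoids with finite convergent presentations \cite{Kf26}. For groups, Squier's homological condition should no longer stand in the way, since a recent preprint \cite{OA26} embeds every finitely presented group in one of type $F_\infty$. The proof of Theorem~\ref{thm:conv} does not carry over to either question. It depends on an overlap whose instances are exactly the numerals, whereas an overlap of ordinary rules always has a most general instance.

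\begin{thebibliography}{99}

\bibitem{Ba85} G.~Bauer. $n$-level rewriting systems. \emph{Theoretical Computer Science} 40 (1985), 85--99.

\bibitem{BO84} G.~Bauer and F.~Otto. Finite complete rewriting systems and the complexity of the word problem. \emph{Acta Informatica} 21 (1984), 521--540.

\bibitem{BH94} J.~A. Bergstra and J.~Heering. Which data types have $\omega$-complete initial algebra specifications? \emph{Theoretical Computer Science} 124 (1994), 149--168.

\bibitem{BT95} J.~A. Bergstra and J.~V. Tucker. Equational specifications, complete term rewriting systems, and computable and semicomputable algebras. \emph{Journal of the ACM} 42 (1995), 1194--1230.

\bibitem{Bi98} J.-C. Birget. Time-complexity of the word problem for semigroups and the Higman embedding theorem. \emph{International Journal of Algebra and Computation} 8 (1998), 235--294.

\bibitem{BD07} M.~P. Bonacina and N.~Dershowitz. Abstract canonical inference. \emph{ACM Transactions on Computational Logic} 8, 1 (2007).

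\bibitem{BH74} W.~W. Boone and G.~Higman. An algebraic characterization of groups with soluble word problem. \emph{Journal of the Australian Mathematical Society} 18 (1974), 41--53.

\bibitem{Da56} M.~Davis. A note on universal Turing machines. In \emph{Automata Studies}, Princeton University Press, 1956, 167--175.

\bibitem{De92} T.~Dei{\ss}. Conditional semi-Thue systems for presenting monoids. SEKI Report SR-92-12, Universit\"at Kaiserslautern, 1992.

\bibitem{DMT88} N.~Dershowitz, L.~Marcus and A.~Tarlecki. Existence, uniqueness, and construction of rewrite systems. \emph{SIAM Journal on Computing} 17 (1988), 629--639.

\bibitem{FJN93} R.~Freese, J.~Je\v{z}ek and J.~B. Nation. Term rewrite systems for lattice theory. \emph{Journal of Symbolic Computation} 16 (1993), 279--288.

\bibitem{Hu97} G.~Huet. The zipper. \emph{Journal of Functional Programming} 7 (1997), 549--554.

\bibitem{KN85} D.~Kapur and P.~Narendran. A finite Thue system with decidable word problem and without equivalent finite canonical system. \emph{Theoretical Computer Science} 35 (1985), 337--344.

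\bibitem{Kf26} A.~Kfoury. String rewriting systems: brief introduction and sample of open problems. arXiv:2608.19397, 2026.

\bibitem{KB70} D.~E. Knuth and P.~B. Bendix. Simple word problems in universal algebras. In \emph{Computational Problems in Abstract Algebra}, Pergamon Press, 1970, 263--297.

\bibitem{OA26} OpenAI. A universal group of type $F_\infty$. Preprint, September 2026, \url{github.com/openai/math}.

\bibitem{PS81} G.~E. Peterson and M.~E. Stickel. Complete sets of reductions for some equational theories. \emph{Journal of the ACM} 28 (1981), 233--264.

\bibitem{Pl72} G.~Plotkin. Building-in equational theories. \emph{Machine Intelligence} 7 (1972), 73--90.

\bibitem{RTA} The RTA list of open problems. \url{https://www.cs.tau.ac.il/~nachum/rtaloop/}.

\bibitem{Sq87} C.~C. Squier. Word problems and a homological finiteness condition for monoids. \emph{Journal of Pure and Applied Algebra} 49 (1987), 201--217.

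\bibitem{Wh41} P.~M. Whitman. Free lattices. \emph{Annals of Mathematics} 42 (1941), 325--330.

\end{thebibliography}

\end{document}
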